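\documentclass[preprint,prd,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{Spacetime foam: how much entropy forces infinite statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holographic spacetime foam needs a substance whose entropy grows like the area $A$. It has been argued, by eliminating the other known statistics, that its quanta obey infinite statistics. We replace the elimination by a proof that applies to any system of creation operators with additive energies. Suppose that a single Young diagram, with $p+1$ rows and $q+1$ columns, is forbidden when equal clusters of quanta are permuted. Then the entropy exceeds that of an ordinary gas of $p$ Bose and $q$ Fermi species by at most a term of order $(p+q)^3\ln^2A$. Hence any entropy growing faster than $A^{3/4}$, that is, any foam finer than the random-walk model, requires every representation of the permutation group to occur among clusters. For the area law in a region of radius $R$ we show more: all diagrams with up to about $(R/l_P)/\sqrt{\ln(R/l_P)}$ rows and columns occur, among clusters of at most about $\ln(R/l_P)$ quanta. Explicit models show that the first scale is optimal up to the square root of the logarithm, that the second is optimal up to a constant, and that the corresponding statement for single quanta is false.
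\end{abstract}

\maketitle

\section{Introduction}

Wheeler suggested that the smoothness of space is an effect of distance, and that a close enough look would reveal a foam \cite{Wheeler}. One way to estimate the grain of this foam is to ask how many bits a region can spend on recording its own geometry. If a region of radius $R$ holds entropy $S$, each bit has a cell of size $\delta l\sim R/S^{1/3}$, which is customarily written as $R^{1-\alpha}l_P^{\alpha}$. Ordinary matter that does not collapse has $S\lesssim(R/l_P)^{3/2}$ \cite{tHooft}, which gives the random-walk value $\alpha=1/2$. The holographic value $\alpha=2/3$ needs $S\sim(R/l_P)^2$.

Ng \cite{Ng07,Ng08} proposed that dark energy supplies the difference. He observed that a gas of $(R/l_P)^2$ quanta of wavelength $R$ has negative entropy unless the Gibbs factor $1/N!$ is dropped. He concluded that the quanta obey the one known statistics without that factor. This is infinite statistics \cite{DHR,Greenberg}, in which every representation of the permutation group occurs. Xiao and Chen \cite{XiaoChen} then found the $A^{3/4}$ law for para-Bose and para-Fermi gases and the area law for the algebra $a_ia_j^\dagger=\delta_{ij}$. The most recent account \cite{SteinbringNg} still argues by elimination. But such an argument is only as good as its list of candidates, and the list has been growing \cite{SanchezDakic,WangHazzard}. Does the entropy by itself determine which representations occur?

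In this article we show that it does, provided that one permutes clusters of quanta as well as single quanta. We assume no commutation relation, no symmetry among the modes and no form of the inner product. We also need much less than the area law: any growth faster than $A^{3/4}$ is enough.

In section II we set up the counting and prove two lemmas. In section III we show that one forbidden Young diagram brings the entropy down to that of an ordinary gas. In section IV we find which diagrams must occur when the area law holds. Section V contains three models that test these results, and a discussion of nonlocality and of related work. Section VI is a summary. Three short appendices deal with a representation of the permutation group, with an ideal gas estimate, and with the Gibbs factor.

We put $\hbar=c=k_B=1$, so that $G=l_P^2$. The permutation group is $\Sg_n$, and $\lambda_i$ is the length of row $i$ of the Young diagram $\lambda$. The estimate $\delta l\sim R/S^{1/3}$ is a modelling assumption of Ref.~\cite{Ng08}. We use it to interpret our results and never to prove them.

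\section{Counting States in the Foam}

\subsection{Modes, Energy and Entropy}

Let us label the modes of the region by $j=1,2,\dots$ in order of increasing energy. All we need to know about the spectrum is that, in a suitable unit $\epsilon_0$,
\begin{equation}
\epsilon_j\ \ge\ j^{1/3}.
\label{spectrum}
\end{equation}
For $g$ field components with Dirichlet conditions in a volume $V$, the Li--Yau inequality \cite{LiYau} says that this holds with $\epsilon_0=(3/5)^{1/2}(6\pi^2/gV)^{1/3}$. A mass only raises the energies. Let $X$ be the available energy in this unit. For a ball, $\epsilon_0\approx1.87\,g^{-1/3}/R$, and the largest energy that avoids collapse, $R/2G$, corresponds to
\begin{equation}
X\approx0.27\,g^{1/3}(R/l_P)^2 .
\end{equation}
Thus $X$ is also the area in Planck units, up to a constant. We take $X\ge3$ throughout.

By a {\it statistics} we mean any family of operators $a_j^\dagger$ that can be applied repeatedly to a vacuum $|0\rangle$, each adding the energy $\epsilon_j$. Let $\mathcal H$ have basis $e_j$. We call $e_{j_1}\otimes\cdots\otimes e_{j_N}$ a {\it word} with $N$ slots and energy $\epsilon_{j_1}+\cdots+\epsilon_{j_N}$. The statistics enters only through the linear map
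\begin{equation}
\Phi(e_{j_1}\otimes\cdots\otimes e_{j_N})=a^\dagger_{j_1}\cdots a^\dagger_{j_N}|0\rangle .
\end{equation}
Let $T_N(X)$ be the span of the words with $N$ slots and energy at most $X$. By Eq.~(\ref{spectrum}) it vanishes for $N>X$. With $T(X)=\bigoplus_NT_N(X)$, the entropy is
\begin{equation}
S(X)=\ln\dim\Phi\big(T(X)\big).
\end{equation}
No mixed state of energy at most $X$ has a larger von Neumann entropy. Our bounds will hold for each $X$ separately, so the statistics may even depend on the size of the region.

\subsection{Clusters and Forbidden Diagrams}

A {\it $k$-cluster} is a block of $k$ consecutive slots. In terms of operators it is a product of $k$ creation operators. Choose $m$ disjoint $k$-clusters among $N$ slots. The group $\Sg_m$ acts on $T_N(X)$ by moving these blocks rigidly and leaving the other slots, the spectators, in place. For a diagram $\mu$ with $m$ boxes, let $P_\mu$ be the projector onto the part of $T_N(X)$ of symmetry type $\mu$.

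We say that $\mu$ {\it occurs for $k$-clusters below $X$} if $\Phi P_\mu\ne0$ for some $N$ and some choice of the clusters. Otherwise it is {\it forbidden}. When no energy is mentioned, forbidden means forbidden below every $X$.

For bosons the column of two boxes is forbidden for every $k$. For fermions an exchange of two clusters gives the sign $(-1)^k$, so the diagram $(2,1)$ is forbidden for every $k$. Green's parastatistics \cite{Green} of any finite order also has a diagram that is forbidden for every $k$ (see Appendix C). For the algebra $a_ia_j^\dagger=\delta_{ij}$ the map $\Phi$ is injective and every diagram occurs.

From now on $\mu$ has $p+1$ rows and $q+1$ columns, and we call
\begin{equation}
L=p+q\ \ge1
\end{equation}
its {\it order}. We say that a diagram $\lambda$ lies {\it in the hook} if $\lambda_{p+1}\le q$. A diagram outside the hook contains the $(p+1)\times(q+1)$ rectangle, and hence contains $\mu$.

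\medskip
\noindent{\it Lemma 1. If $\mu$ is forbidden for $k$-clusters below $X$, so is every diagram that contains $\mu$. In particular, so is every diagram outside the hook.}
\medskip

To see this, choose $n$ clusters and let $W\subset T_N(X)$ be an irreducible $\Sg_n$-subspace of type $\lambda\supset\mu$. Let $P_\mu$ refer to the first $m$ clusters. By the branching rule, $P_\mu W\neq0$. The sum $\sum_{\pi\in\Sg_n}\pi P_\mu\pi^{-1}W$ is therefore a nonzero invariant subspace of $W$, and so it is all of $W$. But $\pi P_\mu\pi^{-1}$ is the projector of type $\mu$ for another choice of $m$ clusters, and $\Phi$ annihilates its range. Hence $\Phi(W)=0$.

\subsection{A Covering Argument}

It will be useful to have one representation that contains every diagram in the hook. Let $M_n$ be the $n$-th tensor power of a space with $p$ even and $q$ odd basis vectors. The group $\Sg_n$ permutes the factors, with a minus sign whenever two odd vectors are interchanged. As recalled in Appendix A, $M_n$ contains every irreducible representation in the hook, its dimension is $L^n$, and its character is
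\begin{equation}
\chi(\pi)=\prod_{\text{cycles of }\pi}w_\ell,\qquad w_\ell=p-(-1)^\ell q,\qquad |w_\ell|\le L,
\label{char}
\end{equation}
where $\ell$ is the length of the cycle.

\medskip
\noindent{\it Lemma 2. Let $W$ be a finite-dimensional representation of $\Sg_n$. Let $\Psi$ be a linear map on $W$ that annihilates all components outside the hook. If $\theta_1,\dots,\theta_h$ is a basis of the space $\Hom(M_n,W)$ of maps commuting with $\Sg_n$, then}
\begin{equation}
\Psi(W)=\sum_{i=1}^h\Psi\theta_i(M_n),\qquad h=\frac1{n!}\sum_{\pi}\chi(\pi)\chi_W(\pi).
\label{cover}
\end{equation}

Indeed, $W$ is a sum of irreducible subspaces. Those outside the hook do not contribute. Each of the others is the image of a map in $\Hom(M_n,W)$, and so lies in $\sum_i\theta_i(M_n)$. The formula for $h$ is the orthogonality of characters.

The point of the lemma is that it can be repeated. However many internal states a cluster has, it may be replaced by an object with only $L$ states, at the price of a factor $h$. The new objects can be joined into larger clusters and reduced to $L$ states again. The next two sections use two different ways of joining them.

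\section{From One Forbidden Diagram to the Random-Walk Model}

How much entropy can survive when one diagram is forbidden? Let $S_{p,q}(X)$ be the entropy of an ordinary ideal gas with $p$ Bose and $q$ Fermi species, each with the spectrum $\epsilon_j$. By Appendix B,
\begin{equation}
S_{p,q}(X)\le\sigma\,\big(p+\tfrac78q\big)^{1/4}X^{3/4},\qquad \sigma=\frac{4\pi}{3\cdot5^{1/4}}<2.802 .
\label{gas}
\end{equation}

\medskip
\noindent{\it Theorem 1. If $\mu$ is forbidden below $X$ for clusters of sizes $1,2,4,8,\dots$, then}
\begin{equation}
S(X)\ \le\ S_{p,q}(X)+2L^3\ln^2X .
\label{first}
\end{equation}

For the proof, let an {\it $(n,k)$-pattern} be a linear map $\phi:M_n\to T_N(X)$ that commutes with $\Sg_n$. Here $\Sg_n$ acts on $T_N(X)$ by permuting the $n$ adjacent $k$-clusters that fill the first $nk$ slots.

First we count the patterns needed for single quanta. Let $T_{N,E}$ be the span of the words with $N$ slots and energy $E\le X$. By Lemmas 1 and 2, $\Phi(T_{N,E})$ is a sum of $d_{N,E}=\dim\Hom(M_N,T_{N,E})$ subspaces $\Phi\phi(M_N)$, each $\phi$ being an $(N,1)$-pattern. Put
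\begin{equation}
x_j=e^{-\beta\epsilon_j},\qquad \zeta_\ell=\sum_jx_j^\ell .
\end{equation}
The trace of $\pi$ on $\mathcal H^{\otimes N}$, weighted by $e^{-\beta E}$, is the product of $\zeta_\ell$ over the cycles of $\pi$. Defining $d_{N,E}$ in the same way for all $E$, we get from Eqs.~(\ref{cover}) and (\ref{cycle})
\begin{equation}
\sum_{N,E}d_{N,E}\,e^{-\beta E}=\exp\sum_{\ell\ge1}\frac{w_\ell\zeta_\ell}{\ell}=\prod_j\frac{(1+x_j)^q}{(1-x_j)^p}.
\end{equation}
This is the partition function of the ordinary gas. Comparing coefficients, the number of patterns with $E\le X$ is exactly $e^{S_{p,q}(X)}$.

Next we show that each pattern contributes few states. Let $D(n)$ be the largest value of $\dim\Phi\phi(M_n)$ over all $N$ and all $(n,k)$-patterns with $k$ a power of two. Clearly $D(1)\le L$. For $n\ge2$ put $r=\lfloor n/2\rfloor$, and let $\Sg_r\subset\Sg_n$ move the pairs $(1,2),(3,4),\dots,(2r-1,2r)$ rigidly. On $T_N(X)$ this subgroup permutes $r$ clusters of size $2k$.

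Since $\phi$ commutes with $\Sg_r$, Lemma 1 shows that $\Phi\phi$ annihilates the $\Sg_r$-components of $M_n$ outside the hook. By Lemma 2, $\Phi\phi(M_n)$ is a sum of $h=\dim\Hom(M_r,M_n)$ subspaces $\Phi\phi\theta_i(M_r)$, and each $\phi\theta_i$ is an $(r,2k)$-pattern. Hence
\begin{equation}
D(n)\le h\,D(r).
\end{equation}
Regarded as an element of $\Sg_n$, a permutation $\pi\in\Sg_r$ has each of its cycles twice, together with $n-2r\le1$ further fixed points. If $c(\pi)$ is its number of cycles in $\Sg_r$, Eq.~(\ref{char}) gives
\begin{equation}
h=\frac{L^{n-2r}}{r!}\sum_{\pi\in\Sg_r}\chi(\pi)^3\le\frac{L}{r!}\sum_{\pi\in\Sg_r}L^{3c(\pi)}
=L\binom{r+L^3-1}{r}\le L\,(r+1)^{L^3}\le L\,X^{L^3}.
\end{equation}
At most $\log_2X$ halvings take us from $N$ to $1$. Using $\ln L\le L^3/10$ and $X\ge3$, we find
\begin{equation}
\ln D(N)\le\ln L+(\log_2X)\,(\ln L+L^3\ln X)\le2L^3\ln^2X .
\end{equation}
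Multiplying by the number of patterns proves Eq.~(\ref{first}).

For a fixed statistics the right side of Eq.~(\ref{first}) is $O(X^{3/4})$. We have therefore proved the following.

\medskip
\noindent{\it Corollary 1. If $S(X)/X^{3/4}$ is unbounded, then every irreducible representation of every permutation group occurs for clusters of some size.}
\medskip

In the language of foam, $S\sim X^{3\alpha/2}$, and the hypothesis holds for every $\alpha>1/2$. So excluding the random-walk model is already enough, and one does not have to assume the holographic model. Appendix C shows that under the same hypothesis there are, for every $n$, composite creation operators whose $n!$ orderings are linearly independent. This is the sense in which the Gibbs factor must be absent.

Equations (\ref{gas}) and (\ref{first}) also say how large a forbidden diagram has to be. If $S\gtrsim X^{3\alpha/2}$, a diagram forbidden for all cluster sizes has order
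\begin{equation}
L\ \gtrsim\ \min\Big\{X^{6\alpha-3},\ X^{\alpha/2}(\ln X)^{-2/3}\Big\}.
\label{alpha}
\end{equation}
We will see that this is sharp for $1/2<\alpha<6/11$. At the holographic value it gives only the exponent $1/3$, and we can do better.

\section{From the Area Law to Infinite Statistics}

Joining two reduced clusters costs $L^3$, because three factors of $\chi$ enter the count. If we let the clusters grow by one quantum at a time, only two factors enter.

\medskip
\noindent{\it Theorem 2. If $\mu$ is forbidden below $X$ for clusters of sizes $1,2,\dots,k$, then}
\begin{equation}
S(X)\ \le\ \sigma\,(kL^2)^{1/4}X^{3/4}+\frac Xk\ln L+3k\ln X .
\label{second}
\end{equation}

Fix $N\le X$ and write $N=nk+r$ with $0\le r<k$. Only modes with $j\le X^3$ can appear, so there are at most $X^{3(k-1)}$ choices for the word $v$ in the last $r$ slots. Fix one of them. If $n=0$ it gives at most one state, so let $n\geq1$.

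Arrange the first $nk$ slots in $n$ rows of length $k$. Column $s$ consists of the slots $s,k+s,\dots,(n-1)k+s$. Each column carries a copy of $C=\mathcal H^{\otimes n}$, on which $\Sg_n$ acts by permuting the rows. Let $C_E$ be its part of energy $E$. For every $E$ choose a basis of $\Hom(M_n,C_E)$ and a basis of $\Hom(M_n,M_n\otimes C_E)$.

A {\it chain} of length $s$ with energies $E_1,\dots,E_s$ is a sequence of such basis elements,
\begin{equation}
\theta_1\in\Hom(M_n,C_{E_1}),\qquad\theta_i\in\Hom(M_n,M_n\otimes C_{E_i})\quad(2\le i\le s).
\end{equation}
Through $\phi_1=\theta_1$ and $\phi_i=(\phi_{i-1}\otimes1)\,\theta_i$ it defines a map $\phi_s:M_n\to C_{E_1}\otimes\cdots\otimes C_{E_s}$ that commutes with $\Sg_n$.

Now fix $E_1,\dots,E_k$ so that the total energy, including that of $v$, is at most $X$. We claim that for $s=1,\dots,k$
\begin{equation}
\Phi\big(C_{E_1}\otimes\cdots\otimes C_{E_k}\otimes v\big)=\sum_{\text{chains}}\Phi\big(\phi_s(M_n)\otimes C_{E_{s+1}}\otimes\cdots\otimes C_{E_k}\otimes v\big),
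\label{claim}
\end{equation}
where the sum is over the chains with energies $E_1,\dots,E_s$.

Suppose this holds for $s-1$. Take a chain of length $s-1$ and a vector $y\in C_{E_{s+1}}\otimes\cdots\otimes C_{E_k}$, and consider the map
\begin{equation}
W=M_n\otimes C_{E_s}\longrightarrow T_N(X),\qquad u\longmapsto(\phi_{s-1}\otimes1)u\otimes y\otimes v .
\end{equation}
The first $s$ slots of each row form an $s$-cluster. The map takes the action of $\Sg_n$ on $W$ into the permutation of these $n$ clusters, with $y$ and $v$ as spectators. By Lemma 1, its composition with $\Phi$ annihilates the components of $W$ outside the hook. By Lemma 2, the image of that composition is $\sum_{\theta_s}\Phi(\phi_s(M_n)\otimes y\otimes v)$. Summing over $y$ and over the shorter chains gives Eq.~(\ref{claim}) for $s$. The case $s=1$ is the same argument with $W=C_{E_1}$.

At $s=k$ each chain contributes at most $\dim M_n=L^n\le L^{X/k}$ states. It remains to count the chains. By Eqs.~(\ref{cover}), (\ref{cycle}) and (\ref{bose}),
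\begin{equation}
\sum_Ee^{-\beta E}\dim\Hom(M_n,M_n\otimes C_E)=\frac1{n!}\sum_\pi\prod_{\rm cycles}w_\ell^2\,\zeta_\ell
\le\exp\sum_{\ell\ge1}\frac{L^2\zeta_\ell}{\ell}\le\exp\frac{\pi^4L^2}{15\beta^3}.
\end{equation}
For the first link of a chain, $w_\ell^2$ is replaced by $w_\ell$, and the same bound holds. The sum of $e^{-\beta(E_1+\cdots+E_k)}$ over all chains of length $k$ is thus at most $\exp(\pi^4kL^2/15\beta^3)$. By Appendix B, at most $\exp[\sigma(kL^2)^{1/4}X^{3/4}]$ chains have total energy at most $X$. Finally, the choices of $N$ and $v$ give a factor of at most $(X+1)X^{3(k-1)}\le X^{3k}$. This proves Eq.~(\ref{second}).

Let us apply it to a system that obeys the area law.

\medskip
\noindent{\it Corollary 2. For every $\kappa>0$ there is an $X_0$, depending only on $\kappa$, with the following property. Suppose that $X\ge X_0$ and $S(X)\ge\kappa X$. Then there is one cluster size $s\le\lceil(2/\kappa)\ln X\rceil$ for which every Young diagram with at most}
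\begin{equation}
a=\Big\lfloor\frac{\kappa^{5/2}}{110}\sqrt{\frac X{\ln X}}\Big\rfloor
\label{side}
\end{equation}
{\it rows and at most $a$ columns occurs below $X$.}
\medskip

Put $k=\lceil(2/\kappa)\ln X\rceil$ and let $\mu$ be the $a\times a$ square, so that $L=2a-2$. Choose $X_0$ so large that $a\ge2$, $L\le\sqrt X$, $k\le(3/\kappa)\ln X$ and $3k\ln X\le\kappa X/4$. If $\mu$ were forbidden for all sizes up to $k$, Eq.~(\ref{second}) would apply. Its second and third terms are each at most $\kappa X/4$. Since $kL^2\le3\kappa^4X/55^2$, its first term is at most $\sigma(3/3025)^{1/4}\kappa X<\kappa X/2$. This contradicts $S\ge\kappa X$. So the square occurs for some size $s\le k$, and by Lemma 1 so does every diagram inside it.

For the Hubble volume, $X\sim10^{122}$. Then $a\approx5\times10^{57}\kappa^{5/2}$, and the clusters contain fewer than $600/\kappa$ quanta.

\section{Infinite Statistics and Nonlocality}

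\subsection{Three Models}

Could our conclusions be strengthened? We now construct three statistics that show how little room there is.

\medskip
\noindent{\it Cyclic bosons.}
Take $p$ commuting Bose species $b^\dagger_{j,c}$, with $c$ defined modulo $p$. Let $a_j^\dagger$ act on a state of $N$ quanta as $b^\dagger_{j,N+1}$. The species of a quantum is then fixed by its slot modulo $p$. Among any $p+1$ clusters of equal size, two begin at congruent slots, and exchanging them leaves the state unchanged. So the column of $p+1$ boxes is forbidden for every cluster size.

The states with $np$ quanta form the product of $p$ spaces of $n$ bosons. Give each species the energy $X/p$, and choose the best of the at most $1+X/p$ values of $n$. This yields
\begin{equation}
S(X)\ge p\,S_{1,0}(X/p)-p\ln(1+X/p).
\end{equation}
For a Weyl spectrum, $\epsilon_j/j^{1/3}\to\eta$, the black-body law states that $S_{1,0}(Y)=(1+o(1))\,\sigma(Y/\eta)^{3/4}$ as $Y\to\infty$ \cite{Kohlbecker}. The estimate of Appendix B gives $S_{p,0}(X)\le(1+o(1))\,\sigma p^{1/4}(X/\eta)^{3/4}$ as $X/p\to\infty$. Hence the leading term of Eq.~(\ref{first}) is attained for $q=0$, with its coefficient. The other term is negligible as long as $p\ll X^{3/11}(\ln X)^{-8/11}$. The choice $p\sim X^{6\alpha-3}$ shows that Eq.~(\ref{alpha}) is sharp for $1/2<\alpha<6/11$.

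\medskip
The other two models are built in a common way. Declare the words orthonormal. Let $I$ be a subspace spanned by vectors of definite length and energy, with $e_j\otimes I\subset I$ for all $j$. Take $I^\perp$ as the space of states, and let $a_j^\dagger$ be tensoring with $e_j$ followed by projection onto $I^\perp$. Then $\Phi$ is the projection onto $I^\perp$. The choice $I=0$ gives the algebra $a_ia_j^\dagger=\delta_{ij}$ and the largest possible entropy,
\begin{equation}
S_\infty(X)=\ln\dim T(X)\ \ge\ \lfloor X/\epsilon_2\rfloor\ln2 .
\label{free}
\end{equation}
The inequality comes from the words in the two lowest modes.

\medskip
\noindent{\it One long forbidden column.}
Put $m=\lceil4\sqrt X\rceil$. Let $I$ be spanned by the ranges of all antisymmetrizers over $m$ clusters of equal size. The column of $m$ boxes is then forbidden for every cluster size.

An antisymmetrizer annihilates a word in which two of its clusters coincide. The remaining words fall into orbits of $m!$ words, each giving one vector. So its rank on $T_N(X)$ is at most $\dim T_N(X)/m!$. The common size and the first slots of the clusters can be chosen in at most $N\binom Nm\le X^{m+1}/m!$ ways. Therefore
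\begin{equation}
\frac{\dim\big(I\cap T_N(X)\big)}{\dim T_N(X)}\le\frac{X^{m+1}}{(m!)^2}\le X\Big(\frac{e^2X}{m^2}\Big)^m\le X\,2^{-m}\le\frac12 ,
\end{equation}
and
\begin{equation}
S(X)\ge S_\infty(X)-\ln2 .
\end{equation}
A diagram of order $4\sqrt X$ can thus be forbidden at the cost of at most one bit. Equation (\ref{side}) cannot be improved by more than a factor of order $\sqrt{\ln X}$.

\medskip
\noindent{\it Two rows.}
Let $I$ be the sum of the components of $\mathcal H^{\otimes N}$, for all $N$, whose $\Sg_N$-diagram has more than two rows. The branching rule gives $e_j\otimes I\subset I$. In this statistics three single quanta can never be antisymmetrized. Yet the words in the two lowest modes are orthogonal to $I$, so $S(X)\ge\lfloor X/\epsilon_2\rfloor\ln2$. The area law holds although the single quanta do not obey infinite statistics. Read as a statement about single quanta, the inference of Refs.~\cite{Ng07,Ng08,SteinbringNg} therefore does not follow from the entropy alone.

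The same model shows how large the clusters must be. In $(\mathbb C^2)^{\otimes N}$ a $k$-cluster has only $2^k$ states, so the antisymmetrizer over $2^k+1$ such clusters vanishes there. Every irreducible representation of $\Sg_N$ with at most two rows appears in that space. Hence the antisymmetrizer vanishes on $I^\perp$, and, since $\Phi$ commutes with $\Sg_N$, the column of $2^k+1$ boxes is forbidden for $k$-clusters. A diagram with $a$ rows therefore needs $k\ge\log_2a$, which for Eq.~(\ref{side}) is $(\frac12-o(1))\log_2X$. The cluster size in Corollary 2 is optimal up to a constant.

Table \ref{tab} collects the results.

\begin{table}[ht]
\caption{Entropy and foam exponent when a diagram of order $L$ is forbidden for all cluster sizes. Here $X\sim(R/l_P)^2$.}
\label{tab}
\begin{tabular}{|c|c|c|c|}\hline
order $L$ & entropy & foam & attained by\\ \hline\hline
fixed & $S\lesssim X^{3/4}$ & $\alpha\le1/2$ & bosons, fermions\\ \hline
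$X^{b}$, $b<3/11$ & $S\lesssim L^{1/4}X^{3/4}$ & $\alpha\le1/2+b/6$ & cyclic bosons\\ \hline
$o\big(\sqrt{X/\ln X}\big)$ & $S=o(X)$ & coarser than holographic & --\\ \hline
$\ge4\sqrt X$ & $S\sim X$ possible & $\alpha=2/3$ possible & long column\\ \hline
\end{tabular}
\end{table}

\subsection{Nonlocality}

Ng asked how the nonlocality of holography is related to that of infinite statistics, and guessed that entropy connects them \cite{Ng08}. Theorem 1 gives one direction of such a connection. The quantity $S_{p,q}$ is the entropy of a local free field theory with finitely many species. A system can outgrow all such theories only if no diagram is forbidden to its clusters.

Corollary 2 measures the effect. The square that must occur has $a^2\sim X/\ln X$ boxes, while the region contains at most $X$ quanta. So the area law requires a symmetry type that involves, up to a logarithm, as many clusters as there are quanta in the region. No exchange rule that excludes a symmetry type for a few clusters of each size is compatible with it.

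These are statements about state counting and exchange symmetry. We have proved nothing about commutators at spacelike separation. Fredenhagen's exclusion of infinite statistics from local quantum theory \cite{Fredenhagen} concerns massive superselection sectors and has hypotheses that we have not made.

Several earlier works are close to ours. Xiao and Chen \cite{XiaoChen} computed the entropy for given statistics, whereas we go from the entropy to the statistics. Jejjala, Kavic and Minic \cite{JKM} argued for infinite statistics of dark energy quanta from Matrix theory. The classification of single particles by hook-shaped families of diagrams goes back to Hartle, Stolt and Taylor \cite{HST}. Fock spaces akin to our two-row model appear in the work of Govorkov \cite{Govorkov}.

On the mathematical side, Amitsur and Regev \cite{AR} proved that the diagrams of an algebra with a polynomial identity lie in a hook. Berele and Regev \cite{BR83} proved that their multiplicities grow at most polynomially. For a fixed algebra of this kind, their theorems together with our first counting step already give the $A^{3/4}$ law. Theorems 1 and 2 need a condition only on clusters of equal size, and they are explicit in $L$, which is what locates the threshold at $L\sim R/l_P$.

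Lemma 2 is a form of the classical polarization argument, with the representation $M_n$ of Ref.~\cite{BR87}. Its repeated use is modelled on block-spin transformations in section III and on matrix product states \cite{FNW} in section IV. The estimate for the long column follows the familiar first-moment bound on monotone subsequences \cite{Hammersley}.

\section{Summary, Discussion and Conclusion}

Starting from creation operators with additive energies and a bound on the density of modes, we have obtained two inequalities that hold for every statistics. The first shows that any entropy beyond $A^{3/4}$ forces all representations of the permutation group to occur among clusters. The second shows that under the area law they occur up to order $R/l_P$, apart from a logarithm, among clusters of logarithmic size. We end with some remarks and open questions.

(1) A factor $\sqrt{\ln X}$ separates Corollary 2 from the long-column model. Theorem 2 uses only regularly spaced clusters. Can irregular arrangements remove the factor?

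(2) For $6/11<\alpha<2/3$ we have lower bounds on the order of a forbidden diagram but have not shown that they are sharp. For hooks with both $p,q>0$ we have not shown that the coefficient in Eq.~(\ref{first}) is attained.

(3) Our entropy counts linearly independent states, as in Refs.~\cite{Ng08,XiaoChen}. If the observables distinguish fewer states, an area law for the smaller count implies our hypotheses, so the conclusions stand. We do not claim the converse, that the occurrence of all diagrams implies an area law.

(4) As in those references, gravity enters only through the upper limit on the energy. It would be interesting to extend the argument to strongly interacting quanta, whose energies are not additive.

\bigskip
{\bf Appendix A: The Hook Representation}

The representation $M_n$ is that of Berele and Regev \cite{BR87}. Its dimension is $(p+q)^n$. A basis tensor contributes to the trace of $\pi$ only if its factors are equal along each cycle. A cycle of length $\ell$ gives $1$ for an even vector and $(-1)^{\ell-1}$ for an odd one. This is Eq.~(\ref{char}).

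Let $\lambda$ lie in the hook. Let $b_1,\dots,b_q$ be the lengths of its columns below row $p$. Consider the basis tensors in which the $i$-th even vector appears $\lambda_i$ times and the $c$-th odd vector appears $b_c$ times. They span the representation induced from the trivial representations of the $\Sg_{\lambda_i}$, $i\le p$, and the sign representations of the $\Sg_{b_c}$. Adding the $p$ rows and then the $q$ columns one at a time, Pieri's rules \cite{Macdonald} show that it contains $\lambda$.

We have also used the cycle index formula \cite{Macdonald},
\begin{equation}
\sum_{n\ge0}\frac1{n!}\sum_{\pi\in\Sg_n}\prod_{\rm cycles}t_\ell=\exp\sum_{\ell\ge1}\frac{t_\ell}{\ell}.
\label{cycle}
\end{equation}
When all $t_\ell\ge0$, each term of the sum over $n$ is bounded by the right side.

\bigskip
{\bf Appendix B: An Ideal Gas Estimate}

Since $-\ln(1-e^{-\beta t^{1/3}})$ decreases with $t$, Eq.~(\ref{spectrum}) gives
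\begin{equation}
\sum_{\ell\ge1}\frac{\zeta_\ell}{\ell}=-\sum_j\ln(1-x_j)\le-\int_0^\infty\ln\big(1-e^{-\beta t^{1/3}}\big)\,dt=\sum_{\ell\ge1}\frac{6}{\beta^3\ell^4}=\frac{\pi^4}{15\beta^3}.
\label{bose}
\end{equation}
In the same way, $\sum_j\ln(1+x_j)$ is at most $7/8$ of this value.

Now suppose that a family of objects satisfies $\sum e^{-\beta E}\le\exp(\pi^4\nu/15\beta^3)$ for all $\beta>0$. The number of them with $E\le X$ is at most $e^{\beta X}\sum e^{-\beta E}$. With $\beta=\pi(\nu/5X)^{1/4}$, its logarithm is at most
\begin{equation}
\beta X+\frac{\pi^4\nu}{15\beta^3}=\sigma\,\nu^{1/4}X^{3/4}.
\end{equation}
Section III uses this with $\nu=p+\frac78q$, and section IV with $\nu=kL^2$.

\bigskip
{\bf Appendix C: The Gibbs Factor}

Let $\mathcal A$ be the algebra generated by $1$ and the $a_j^\dagger$. A polynomial identity of $\mathcal A$ is a nonzero noncommutative polynomial that vanishes for all values of its variables in $\mathcal A$. The Amitsur--Regev theorem \cite{AR} states the following. If $\mathcal A$ has a polynomial identity, there are $p$ and $q$ such that every multilinear polynomial of a symmetry type $\lambda$ with $\lambda_{p+1}>q$, under permutations of its variables, vanishes on $\mathcal A$.

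Let $\mu$ be the $(p+1)\times(q+1)$ rectangle, with $m$ boxes and character $\chi_\mu$. By the branching rule the polynomial
\begin{equation}
\sum_{\pi\in\Sg_m}\chi_\mu(\pi)\,y_0\,z_{\pi(1)}\,y_1\cdots z_{\pi(m)}\,y_m
\end{equation}
has only components with $\lambda\supset\mu$, so it vanishes on $\mathcal A$. Substituting clusters for the $z_i$ and spectators for the $y_i$, we see that $\mu$ is forbidden for all cluster sizes. This covers Green's parastatistics of finite order. Its creation operators can be written as finite matrices whose entries are Bose or Fermi creation operators, and such matrix algebras have polynomial identities \cite{Regev}.

Now suppose that $S(X)/X^{3/4}$ is unbounded. By Corollary 1, $\mathcal A$ has no polynomial identity. Fix $n$, put $t=n!$, and let $f_1,\dots,f_t$ be the orderings of a product of $n$ variables. Following a standard argument \cite{BresarKlep}, consider
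\begin{equation}
\sum_{\tau\in\Sg_t}\mathrm{sgn}(\tau)\,f_{\tau(1)}\,y_1\,f_{\tau(2)}\cdots y_{t-1}\,f_{\tau(t)} .
\end{equation}
This polynomial is nonzero, since its terms are distinct monomials. It is alternating in the $f_i$, so it vanishes whenever their values are linearly dependent. As it is not an identity, there are $B_1,\dots,B_n\in\mathcal A$ for which the $n!$ operators $B_{\pi(1)}\cdots B_{\pi(n)}$ are linearly independent.

\end{document}
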